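\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Z}{\mathbb Z}

\title[Rational homology ball Stein fillings by reflection]
{Infinitely many rational homology ball Stein fillings:\\ a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ozbagci's theorem that the members of two explicit
families of planar contact $3$--manifolds have infinitely many pairwise
non-homeomorphic rational homology ball Stein fillings. We recover all the
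fundamental groups and homology groups in its statement. The original proof
rests on Baykur's generalized lantern relation on the six-holed sphere. We use no
lantern relation. The relevant product of four Dehn twists is a palindrome in
half twists, hence a product of two reflections, and both reflections preserve
the curve whose Dehn twist produces the fillings.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{planar} contact $3$--manifold is one that has a supporting open book of
genus zero. By a theorem of Wendl \cite{Wendl}, all of its Stein fillings come
from factorizations of the monodromy of that open book into right-handed Dehn
twists.

Ozbagci and Stipsicz \cite{OS} found contact $3$--manifolds with infinitely many
Stein fillings using pages of higher genus. The first planar examples are due to
Baykur \cite{Baykur}. Ozbagci \cite{Oz} then changed one of Baykur's vanishing
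cycles so that the fillings become rational homology balls. The purpose of this
note is to prove Ozbagci's theorem directly, without quoting any result of
\cite{Baykur} or \cite{Oz}.

Let $\Sigma\subset\mathbb C$ be the disk $|\zeta-3|\le4$ with the open disks of
radius $1/10$ about $1,\dots,5$ removed. We call its outer boundary $\delta_0$
and its holes $\delta_1,\dots,\delta_5$, and we base it at the lowest point
$\ast$ of $\delta_0$. The group $\pi_1(\Sigma,\ast)$ is free on $x_1,\dots,x_5$,
where $x_k$ reaches $\delta_k$ through the lower half plane and circles it
counterclockwise. Loops are multiplied from left to right, and maps are composed
from right to left. We use the same letter for a curve and for a chosen word
representing it, so that $\delta_0=x_5x_4x_3x_2x_1$. For a block
$I=\{i,\dots,j\}$ of consecutive indices, the \emph{round curve}
$c_I=x_j\cdots x_i$ is the circle with diameter $[i-\frac12,j+\frac12]$.

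Baykur's curves are $\alpha=c_{12}=x_2x_1$ and
\begin{equation}\label{eq:curves}
u=x_3x_2,\qquad v=x_5x_4x_2,\qquad w=(x_4x_2)^{-1}\delta_0,\qquad
z=x_2^{-1}(x_4x_2)x_1 .
\end{equation}
These are the words of \cite{Baykur,Oz}, with the last two cyclically permuted.
Writing $t_c$ for the right-handed Dehn twist along $c$, we put
\[
B=t_ut_vt_wt_z\in\Mod(\Sigma,\partial\Sigma).
\]

\smallskip
\noindent\emph{Ozbagci's fillings.} For $m\ge1$ let $d_m=t_u^m(c_{12})$ and
$d'_m=t_u^m(c_{345})$. The open books $(\Sigma,t_{d_m}B)$ and
$(\Sigma,t_{d'_m}B)$ support planar contact manifolds $(Y_m,\xi_m)$ and
$(Y'_m,\xi'_m)$. For $n\ge0$ consider the Lefschetz fibration over the disk with
fiber $\Sigma$ and vanishing cycles
\begin{equation}\label{eq:cycles}
c,\quad t_\alpha^n(u),\quad t_\alpha^n(v),\quad t_\alpha^n(w),\quad t_\alpha^n(z).
\end{equation}
Its total space is called $X_{m,n}$ if $c=d_m$ and $X'_{m,n}$ if $c=d'_m$. The
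symbol $\rtimes_{-1}$ stands for a semidirect product of cyclic groups in which
the generator of the second factor inverts the first.

\begin{theorem}[{Ozbagci \cite[Theorem~1.1]{Oz}}]\label{thm:ball}
Fix $m\ge1$.
\begin{enumerate}
\item $Y_m$ and $Y'_m$ are rational homology spheres, with
\[
H_1(Y_m;\Z)\cong\Z/4\oplus\Z/4,\qquad H_1(Y'_m;\Z)\cong\Z/2\oplus\Z/2\oplus\Z/4 .
\]
Thus $Y_m$ is not homeomorphic to $Y'_{m'}$ for any $m'$.
\item For every $n\ge0$, $X_{m,n}$ is a rational homology ball Stein filling of
$(Y_m,\xi_m)$, and
\[
\pi_1(X_{m,n})\cong\Z/(4mn+1)\rtimes_{-1}\Z/4,\qquad H_1(X_{m,n};\Z)\cong\Z/4 .
\]
\item For every $n\ge0$, $X'_{m,n}$ is a rational homology ball Stein filling of
$(Y'_m,\xi'_m)$, and
\[
\pi_1(X'_{m,n})\cong\langle r,b\mid brb^{-1}=r^{-1},\ b^2=r^{4mn}\rangle,\qquad
H_1(X'_{m,n};\Z)\cong\Z/2\oplus\Z/2 .
\]
This fundamental group is dicyclic of order $16mn$ if $n\ge1$, and it is the
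infinite dihedral group $\Z\rtimes_{-1}\Z/2$ if $n=0$.
\item In either family, distinct values of $n$ give non-homeomorphic fillings.
\end{enumerate}
\end{theorem}

\smallskip
\noindent\emph{Earlier proofs.} The heart of the theorem is that the contact
boundary does not depend on $n$, which holds because $t_\alpha$ commutes with
$B$. In \cite{Oz} this is taken from \cite{Baykur}, where it is deduced from the
generalized lantern relation
\[
B\,t_{c_{12}}t_{c_{34}}
=t_{\delta_0}t_{\delta_1}^2t_{\delta_2}^2t_{\delta_3}^2t_{\delta_4}^2t_{\delta_5}.
\]
Baykur proves this relation twice: from Hironaka's theorem on line arrangements
\cite{Hironaka}, and by combining four lantern relations involving five
auxiliary curves.

The sequel \cite{Oz2} offers another route. There a curve is followed through the
four Dehn twists of an open book of the unit cotangent bundle of the Klein
bottle, and that factorization is matched with $B$ by three Hurwitz moves and a
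diffeomorphism of the page. The same paper obtains infinite families of rational
homology ball fillings from Luttinger twists, but that result does not assert
planarity.

\smallskip
\noindent\emph{The proof by reflection.} Four half twists make the curves
$u,v,w,z$ round one after another, and their composite $H$ carries $\alpha$ to a
round curve. Checking this only requires shifting the indices in
\eqref{eq:curves}. It follows formally that
\[
B=\rho\circ(H^{-1}\rho H),
\]
where $\rho$ is complex conjugation. Round curves are symmetric under $\rho$, so
both factors preserve $\alpha$. In this step we need no lantern relation and no
Hurwitz move, and we never compute the image of a curve under a Dehn twist.

The ingredients have precedents. Pulling back round curves by successive half
twists is the usual way to read vanishing cycles and monodromy from a wiring
diagram \cite{Hironaka,PS}, and our four blocks occur in Baykur's sweep of his
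line arrangement. Splitting a monodromy into two orientation-reversing
involutions is a basic device for real Lefschetz fibrations \cite{Salepci}. What
we add is that together they give the commutation at once.

The invariants are then computed from the same standard presentations as in
\cite{Baykur,Oz}, passing through the Klein bottle group found by Baykur. Two
observations shorten the work and apply to both families. In the Klein bottle
group, $d_m$ and $d'_m$ differ from $c_{12}$ and $c_{345}$ only by a factor
$u^{\pm2m}$. For the homology of the boundary, two relations can be chosen
independent of $c$, and they replace most of the two $5\times5$ eliminations of
\cite{Oz}.

\smallskip
\noindent\emph{Outline.} Section~\ref{sec:reflection} proves that $t_\alpha$
commutes with $B$. Section~\ref{sec:fillings} computes the invariants and proves
Theorem~\ref{thm:ball}.

\section{The monodromy $B$ as a product of two reflections}\label{sec:reflection}

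We use two elementary facts about surfaces \cite[Chapters~1 and~3]{FM}. Freely
homotopic essential simple closed curves are isotopic, and
$ft_cf^{-1}=t_{f(c)}$ for every orientation-preserving diffeomorphism $f$.

\subsection{Half twists}

Let $I=\{i,\dots,j\}$ be a block. In polar coordinates $(s,\theta)$ about the
center of $c_I$, define
\[
h_I(s,\theta)=(s,\theta+\pi\lambda(s)),
\]
where the smooth function $\lambda$ decreases from $1$ to $0$ across a thin
collar of $c_I$ and is constant on either side. Then $h_I$ is a diffeomorphism of
$\Sigma$ which reverses the order of the holes in $I$ and is the identity on
$\delta_0$. Complex conjugation is $\rho(s,\theta)=(s,-\theta)$, so
\begin{equation}\label{eq:half}
h_I^2=t_{c_I},\qquad \rho h_I\rho=h_I^{-1},\qquad \rho(c_I)=c_I .
\end{equation}
These identities hold exactly, not merely up to isotopy. In particular $h_I^2$ is
the identity outside the collar, so no boundary twists will arise. It adds one
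counterclockwise turn to a path entering $c_I$, and therefore
\begin{equation}\label{eq:twist}
t_{c_I}(x_k)=c_Ix_kc_I^{-1}\quad(k\in I),\qquad t_{c_I}(x_k)=x_k\quad(k\notin I).
\end{equation}

\begin{lemma}\label{lem:shift}
The half twist $h_I$ fixes $x_k$ for $k\notin I$, and it shifts the left end of
the block to the right end:
\[
h_I(x_{i+l}\cdots x_i)=x_j\cdots x_{j-l},\qquad 0\le l\le j-i .
\]
\end{lemma}

\begin{proof}
For $k\notin I$ the loop $x_k$ can be chosen to miss the support of $h_I$. The
word $x_{i+l}\cdots x_i$ is a counterclockwise circle about the first $l+1$ holes
of the block, joined to $\ast$ by any path in the closed lower half of $\Sigma$,
which is simply connected. Choose the circle in the region $\lambda=1$, and let
the path enter the support of $h_I$ from the left, along the ray $\theta=\pi$.
The image of the circle surrounds the last $l+1$ holes. The image of the ray has
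$\pi\le\theta\le2\pi$, so the path stays in the lower half of $\Sigma$.
\end{proof}

\subsection{The two reflections}

Set
\[
f_1=h_{23},\qquad f_2=h_{345},\qquad f_3=h_{123},\qquad f_4=h_{34},\qquad
H=f_4f_3f_2f_1 .
\]
Figure~\ref{fig:wires} shows how these maps move the holes.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.95,yscale=0.55,line join=round]
\draw[very thick,red!75!black] (0,1)--(5,1)--(6,3)--(7,3)--(8,4)--(9,4);
\draw[very thick,red!75!black] (0,2)--(1,2)--(2,3)--(3,3)--(4,5)--(9,5);
\draw (0,3)--(1,3)--(2,2)--(9,2);
\draw (0,4)--(7,4)--(8,3)--(9,3);
\draw (0,5)--(3,5)--(4,3)--(5,3)--(6,1)--(9,1);
\foreach \k in {1,...,5}{\node[left] at (0,\k) {\small$\delta_{\k}$};}
\foreach \x/\y in {1.5/2.5,3.5/4,5.5/2,7.5/3.5}
  {\node[circle,fill,inner sep=1.4pt] at (\x,\y) {};}
\node at (1.05,2.5) {$u$};
\node at (2.95,4.4) {$v$};
\node at (4.95,2.4) {$w$};
\node at (7.05,3.5) {$z$};
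\foreach \x/\k in {1.5/1,3.5/2,5.5/3,7.5/4}{\node at (\x,0.2) {$f_{\k}$};}
\end{tikzpicture}
\caption{The four half twists. The two holes inside $\alpha$ are adjacent again
at the end. The vertices on the wire starting at $\delta_k$ are the curves among
$u,v,w,z$ that enclose $\delta_k$.}
\label{fig:wires}
\end{figure}

\begin{proposition}\label{prop:commute}
The diffeomorphism $\rho H^{-1}\rho H$ represents $B$ and preserves $\alpha$ up
to isotopy. Hence $t_\alpha$ commutes with $B$ in $\Mod(\Sigma,\partial\Sigma)$.
\end{proposition}

\begin{proof}
Apply $f_1,\dots,f_4$ in turn. Each entry below comes from its left neighbor by
Lemma~\ref{lem:shift}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 & \text{word} & \text{after }f_1 & \text{after }f_2 & \text{after }f_3
 & \text{after }f_4\\ \hline
u & x_3x_2=c_{23} & & & & \\
v & x_5x_4x_2 & x_5x_4x_3=c_{345} & & & \\
w & (x_4x_2)^{-1}\delta_0 & (x_4x_3)^{-1}\delta_0
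  & (x_5x_4)^{-1}\delta_0=c_{123} & & \\
z & x_2^{-1}(x_4x_2)x_1 & x_3^{-1}(x_4x_3)x_1 & x_5^{-1}(x_5x_4)x_1=x_4x_1
  & x_4x_3=c_{34} & \\ \hline
\alpha & x_2x_1 & x_3x_1 & x_5x_1 & x_5x_3 & x_5x_4=c_{45}
\end{array}
\]
The first four rows and \eqref{eq:half} give
\[
t_u=f_1^2,\quad t_v=f_1^{-1}f_2^2f_1,\quad
t_w=(f_2f_1)^{-1}f_3^2(f_2f_1),\quad
t_z=(f_3f_2f_1)^{-1}f_4^2(f_3f_2f_1).
\]
The product telescopes to a palindrome. Since $f_k=\rho f_k^{-1}\rho$, we get
\[
B=(f_1f_2f_3f_4)(f_4f_3f_2f_1)=\rho H^{-1}\rho H .
\]
By the last row of the table, on isotopy classes of unoriented curves we have
\[
\alpha\xmapsto{\ H\ }c_{45}\xmapsto{\ \rho\ }c_{45}
\xmapsto{\ H^{-1}\ }\alpha\xmapsto{\ \rho\ }\alpha .
\]
Thus $B(\alpha)=\alpha$, and $Bt_\alpha B^{-1}=t_{B(\alpha)}=t_\alpha$.
\end{proof}

\section{The fillings and their boundaries}\label{sec:fillings}

We need three standard facts. Let $\gamma_1,\dots,\gamma_N$ be homologically
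nontrivial simple closed curves on $\Sigma$. Let $X$ be the total space of the
Lefschetz fibration over the disk with these vanishing cycles, and put
$\phi=t_{\gamma_1}\cdots t_{\gamma_N}$.
\begin{itemize}
\item[(a)] $X$ is a Stein filling of the contact manifold supported by
$(\Sigma,\phi)$ \cite{AO,LP,Pl}.
\item[(b)] $X$ is homotopy equivalent to $\Sigma$ with a $2$--cell attached along
each $\gamma_i$ \cite[\S8.2]{GS}.
\item[(c)] $H_1(\partial X;\Z)$ is the quotient of $H_1(\Sigma;\Z)$ by the five
classes $[\phi(a_k)-a_k]$, where $a_k$ is an arc from $\delta_0$ to $\delta_k$
\cite[\S2]{EO}.
\end{itemize}

\subsection{Fundamental groups}

For $\ell\ge0$ put
$G_\ell=\langle r,b\mid brb^{-1}=r^{-1},\ b^2=r^\ell\rangle$.

\begin{lemma}\label{lem:pi1}
We have $\pi_1(X_{m,n})\cong G_{4mn+1}$ and $\pi_1(X'_{m,n})\cong G_{4mn}$.
\end{lemma}

\begin{proof}
By (b) we must kill the curves \eqref{eq:cycles} in $\pi_1(\Sigma)$. We begin
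with the last four. In the free basis $y_k=t_\alpha^n(x_k)$ they are the words
\eqref{eq:curves} with $y_k$ in place of $x_k$. Put $b=y_2$ and $r=y_5$. The
first two relations eliminate $y_3=b^{-1}$ and $y_4=r^{-1}b^{-1}$. The other two
then read $rb^{-1}y_1=1$ and $b^{-1}r^{-1}y_1=1$, that is, $y_1=br^{-1}=rb$. So
the quotient is the Klein bottle group
$\langle r,b\mid brb^{-1}=r^{-1}\rangle$, in which $b^2$ is central.

By \eqref{eq:twist}, in this group
\[
\alpha=y_2y_1=r^{-1}b^2,\qquad c_{345}=y_5y_4y_3=b^{-2},\qquad
x_3=b^{-1},\qquad x_2=\alpha^{-n}b\,\alpha^n=r^{2n}b .
\]
Hence $u=x_3x_2=r^{-2n}$, and conjugation by either $x_2$ or $x_3$ inverts $u$.
Applying \eqref{eq:twist} to $t_u^m$, we find
\begin{align*}
d_m&=(u^mx_2u^{-m})\,x_1=u^{2m}\alpha=r^{-4mn-1}b^2,\\
d'_m&=x_5x_4\,(u^mx_3u^{-m})=c_{345}\,u^{-2m}=b^{-2}r^{4mn}.
\end{align*}
Killing $d_m$ gives $G_{4mn+1}$, and killing $d'_m$ gives $G_{4mn}$.
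\end{proof}

\subsection{The homology of the boundaries}

\begin{lemma}\label{lem:H1}
We have $H_1(Y_m;\Z)\cong(\Z/4)^2$ and $H_1(Y'_m;\Z)\cong(\Z/2)^2\oplus\Z/4$.
\end{lemma}

\begin{proof}
In this proof curves stand for their homology classes. Since $\Sigma$ is planar,
Dehn twists act trivially on $H_1(\Sigma;\Z)$. Thus $d_m=x_1+x_2$,
$d'_m=x_3+x_4+x_5$, and
\[
u=x_2+x_3,\qquad v=x_2+x_4+x_5,\qquad w=x_1+x_3+x_5,\qquad z=x_1+x_4 .
\]
A twist $t_\gamma$ adds the class $\gamma$ to an arc from $\delta_0$ to
$\delta_k$ if $\gamma$ encloses $\delta_k$, and adds zero otherwise. So the
$k$-th relation in (c) says that the vanishing cycles enclosing $\delta_k$ sum to
zero. For $k=1,\dots,5$ these sums are
\[
w+z,\qquad u+v,\qquad u+w,\qquad v+z,\qquad v+w,
\]
with $d_m$ added to the first two in the case of $Y_m$, and $d'_m$ added to the
last three in the case of $Y'_m$.

In both cases, subtracting the fifth relation from the third and fourth turns
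them into $u=v$ and $z=w$. These are equivalent to $x_4=x_3+x_5$ and $2x_5=0$.
We may therefore take $u,w,x_3,x_5$ as generators, with $d_m=u+w-2x_3-x_5$ and
$d'_m=2x_3$. The complete lists of relations become
\begin{align*}
Y_m&:\quad 2x_5=0,\qquad 2u=2w=2x_3+x_5,\qquad w=-u,\\
Y'_m&:\quad 2x_5=0,\qquad 2u=2w=0,\qquad w=-u-2x_3 .
\end{align*}
For $Y_m$, eliminating $w$ and $x_5=2u-2x_3$ leaves $4u=4x_3=0$. For $Y'_m$,
eliminating $w$ leaves $2x_5=2u=4x_3=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ball}}

Lemma~\ref{lem:H1} gives (1). The curves \eqref{eq:cycles} are homologically
nontrivial, and by Proposition~\ref{prop:commute} the product of their Dehn
twists is $t_c\,t_\alpha^nBt_\alpha^{-n}=t_cB$. By (a), $X_{m,n}$ and $X'_{m,n}$
are Stein fillings of $(Y_m,\xi_m)$ and $(Y'_m,\xi'_m)$. Their fundamental groups
are $G_{4mn+1}$ and $G_{4mn}$, by Lemma~\ref{lem:pi1}.

The presentation of $G_0$ is that of $\Z\rtimes_{-1}\Z/2$. Let $\ell>0$. Since
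$b$ both centralizes and inverts $r^\ell$, we have $r^{2\ell}=1$, so
$|G_\ell|\le4\ell$. Sending $r$ and $b$ to the quaternions
$e^{\pi\mathbf i/\ell}$ and $\mathbf j$ therefore identifies $G_\ell$ with the
dicyclic group of order $4\ell$. If $\ell$ is odd, the normal subgroup
$\langle r^2\rangle$ and the subgroup $\langle b\rangle$ have the coprime orders
$\ell$ and $4$, so $G_\ell\cong\Z/\ell\rtimes_{-1}\Z/4$. For every $\ell\ge0$ the
abelianized relations are $2r=0$ and $2b=\ell r$. They define $\Z/4$ for odd
$\ell$ and $\Z/2\oplus\Z/2$ for even $\ell$.

By (b), each filling has the homotopy type of a connected $2$--complex with Euler
characteristic $-4+5=1$. We have just seen that $b_1=0$, so $b_2=0$ and the
filling is a rational homology ball. This proves (2) and (3).

Finally, in either family the order of the fundamental group determines $n$,
which proves (4). \qed

\end{document}
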